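\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\emp}{\varnothing}
\newcommand{\rr}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\Gf}{\mathscr G}
\newcommand{\Mf}{\mathscr M}
\newcommand{\rL}{\mathrm L}
\newcommand{\rI}{\mathrm I}
\newcommand{\rN}{\mathrm N}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Pas}{Pas}
\DeclareMathOperator{\Act}{Act}
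\DeclareMathOperator{\rk}{rk}

\title{A short proof of log-concavity for interval greedoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the two main theorems of Chan and Pak on interval greedoids: the log-concave inequality for weighted counts of feasible words, and its equality conditions. The proof is an induction whose base is the Cauchy--Schwarz inequality, and whose step solves one linear system for a graph Laplacian. It uses no eigenvalues and no limits, and the equality conditions are read off from the same computation. As an application, we also obtain a short proof of the weighted Stanley inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Foreword}
A sum of log-concave sequences need not be log-concave. This is why counting problems resist the obvious induction, in which one sorts the objects by their first element and adds up the results. The usual remedy is to carry along a statement about eigenvalues. Chan and Pak~\cite{CP24} developed this remedy into the \emph{combinatorial atlas}, and proved a theorem which covers matroids, discrete polymatroids and poset antimatroids at once.

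There is one case in which addition does no harm: when the summands have the same ratio of consecutive terms. We show that one can always arrange to be in this case. This gives the Chan--Pak theorem, at full strength, by a direct induction.

\subsection{Matroids}
We begin with the best known special case. Let $\Mf$ be a matroid on a set $X$ of $n$ elements, and let $\om:X\to\rr_{>0}$. Denote by $\rI_\om(k)$ the sum of $\prod_{x\in S}\om(x)$ over independent sets $S$ of size~$k$. Denote by $p(k)$ the largest number of parallel classes of non-loops in a contraction $\Mf/S$ by such a set.

\begin{thm}[{Refined weighted log-concavity for matroids, \cite[Thm~1.6]{CP24}}]\label{t:matroid}
For $1\le k<\rk(\Mf)$, we have:
\[
\rI_\om(k)^2\ \ge\ \Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{p(k-1)-1}\Bigr)\,\rI_\om(k-1)\,\rI_\om(k+1).
\]
\end{thm}

Since $p(k-1)\le n-k+1$, this contains the \emph{strong Mason conjecture}, proved in \cite{ALOV,BH}.

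\subsection{Interval greedoids}
Let $X^*$ be the set of words in a finite alphabet~$X$. A \emph{greedoid} $\Gf=(X,\cL)$ is given by a nonempty set $\cL\subset X^*$ of \emph{feasible words}, which have no repeated letters and satisfy:
\begin{itemize}
\item (\emph{hereditary property}) \ every prefix of a feasible word is feasible,
\item (\emph{exchange property}) \ if $\al,\be\in\cL$ and $|\al|>|\be|$, then $\be x\in\cL$ for some letter $x$ of~$\al$.
\end{itemize}
It is an \emph{interval greedoid} if in addition:
\begin{itemize}
\item (\emph{interval property}) \ if $x\in X$ and $\al x,\,\al\be\gamma x\in\cL$, then $\al\be x\in\cL$.
\end{itemize}
The \emph{rank} $\rk(\Gf)$ is the largest length of a feasible word. Let $\cL_k$ be the set of feasible words of length~$k$. For a weight function $q:\cL\to\rr_{>0}$, put
\[
\rL_q(k)\ :=\ \sum_{\al\in\cL_k}q(\al).
\]
The main theorem concerns \emph{$k$-admissible} weight functions, see Definition~\ref{d:adm}.

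\begin{thm}[{Log-concavity for interval greedoids, first main theorem of \cite[Thm~1.31]{CP24}}]\label{t:main}
Let $\Gf$ be an interval greedoid and let $1\le k<\rk(\Gf)$. Every $k$-admissible weight function $q$ satisfies
\begin{equation}\label{eq:LC}
\rL_q(k)^2\ \ge\ \rL_q(k-1)\cdot\rL_q(k+1).
\end{equation}
\end{thm}

\subsection{Equality conditions for interval greedoids}
The second main theorem of~\cite{CP24} says that equality in~\eqref{eq:LC} is a local matter. It holds exactly when, for every $\al\in\cL_{k-1}$, the total weights of the extensions of $\al$ by zero, one and two letters form a geometric progression, with a ratio independent of~$\al$. We state the full version as Theorem~\ref{t:equality}, and prove it as well.

\subsection{Linear extensions}
Let $P$ be a poset on $n$ elements, and fix $z\in P$. Let $\om:P\to\rr_{>0}$ be \emph{order-reversing}, so $\om(x)\ge\om(y)$ for $x\prec y$. Write linear extensions as words $x_1\cdots x_n$. Denote by $\rN_\om(k)$ the sum of $\om(x_1)\cdots\om(x_{k-1})$ over those with $x_k=z$.

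\begin{thm}[{Weighted Stanley inequality, \cite[Thm~1.35]{CP24}}]\label{t:Sta}
For $1<k<n$, we have:
\[
\rN_\om(k)^2\ \ge\ \rN_\om(k-1)\cdot\rN_\om(k+1).
\]
\end{thm}

In~\cite{CP24} this result requires an atlas of its own. Here it comes from the same induction as Theorem~\ref{t:main}.

\subsection{Proof ideas}\label{ss:ideas}
Let $W_j(x)$ be the total weight of feasible words of length $j$ which start with~$x$. Suppose we know that $W_{k+1}(x)\le W_k(x)^2/W_{k-1}(x)$ for each~$x$. The sum of these bounds is at least the desired bound $\rL_q(k)^2/\rL_q(k-1)$. The two agree only if the ratios $W_k(x)/W_{k-1}(x)$ are all equal.

To make the ratios equal, we allow a real coefficient on the next letter of the word. We show that the coefficient of $y$ after $x$ can be changed by $u(y)-u(x)$, for an \emph{arbitrary} function~$u$, and the resulting error has the favorable sign. This change moves the numerators $W_k(x)$ by the Laplacian of $u$ on a connected graph. The image of such a Laplacian consists of all functions with sum zero, so some $u$ equalizes the ratios.

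\subsection{Discussion}
The only earlier proof of Theorems~\ref{t:main} and~\ref{t:equality} that we know is the original one, in Sections~5--9 of~\cite{CP24}. It shows that certain matrices have at most one positive eigenvalue, using Cauchy interlacing in the base of induction, and the Perron--Frobenius theorem with a Bochner-type argument in the step. The step needs an auxiliary letter, a continuous family of matrices and a passage to the limit. The equality conditions need a second local-global principle.

We use none of these. Our only input from linear algebra is that the image of a symmetric matrix is the orthogonal complement of its kernel. We do keep the quadratic forms of Chan and Pak, and one inequality between them (Lemma~\ref{l:pull}), which we prove directly. The new step is Lemma~\ref{l:split}. See Section~\ref{s:hist} for detailed credits.

\subsection{Paper structure}
Section~\ref{s:def} recalls the definitions and states the equality conditions. The proof of the two main theorems takes Sections~\ref{s:prelim}--\ref{s:proof-eq}. Theorems~\ref{t:matroid} and~\ref{t:Sta} are derived in Sections~\ref{s:matroid} and~\ref{s:Sta}. Historical and final remarks are in Sections~\ref{s:hist} and~\ref{s:fin}.

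\section{Combinatorics of interval greedoids}\label{s:def}

All notions in this section are those of \cite[\S3]{CP24}.

\subsection{Definitions and notations}
Let $\Gf=(X,\cL)$ be an interval greedoid. The \emph{continuations} of $\al\in\cL$, and the \emph{descendants} of a continuation~$x$, are
\[
\Cont(\al):=\{x\in X:\al x\in\cL\},\qquad \Des_\al(x):=\Cont(\al x)\setminus\Cont(\al).
\]
Call $x,y\in\Cont(\al)$ \emph{parallel} if $\al xy\notin\cL$. This is an equivalence relation (Lemma~\ref{l:conn}), and $\Par(\al)$ denotes its set of classes. For distinct $x,y\in\Cont(\al)$, the \emph{passive} and \emph{active} letters are
\begin{align*}
\Pas_\al(x,y)&:=\{z\in X:\ \al xyz\in\cL,\ \ \al z\notin\cL,\ \ \al xz\notin\cL,\ \ \al yz\notin\cL\},\\
\Act_\al(x,y)&:=\{z\in X:\ \al xyz\in\cL,\ \ \al z\notin\cL,\ \ \al xz\in\cL,\ \ \al yz\in\cL\}.
\end{align*}

Extend $q:\cL\to\rr_{>0}$ by zero to~$X^*$. For $j\ge|\al|$, let
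\[
W_j(\al)\ :=\ \sum_{\be\in X^*,\ |\al\be|=j}q(\al\be).
\]
Thus $W_j(\emp)=\rL_q(j)$, \ $W_{|\al|}(\al)=q(\al)$, and $W_j(\al)=\sum_xW_j(\al x)$ for $j>|\al|$. By the exchange property, every feasible word extends to one of length $\rk(\Gf)$. Hence, for $|\al|\le j\le\rk(\Gf)$, we have $W_j(\al)>0$ if and only if $\al\in\cL$.

\subsection{Properties}
Fix positive numbers $c_0,\ldots,c_{\rk(\Gf)}$, called the \emph{scale sequence}, and put $\om(\al):=q(\al)/c_{|\al|}$. Let $\al\in\cL$ have length $\ell\le\rk(\Gf)-2$. For $\cC\in\Par(\al)$, put
\[
b_\al(\cC):=\sum_{y\in\Des_\al(x)}\frac{\om(\al)\,\om(\al xy)}{\om(\al x)^2}\quad\text{if }\ \cC=\{x\},
\qquad\quad b_\al(\cC):=0\quad\text{if }\ |\cC|\ge2,
\]
and let $\de_\ell:=1-c_{\ell+1}^2/(c_\ell\,c_{\ell+2})$. In the six properties of $\al$ below, $x$ and $y$ range over $\Cont(\al)$.
\begin{gather}
q(\al xy\be)=q(\al yx\be)\quad\text{for all }\be\in X^*.\tag{ContInv}\label{eq:CI}\\
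\sum_{z\in\Pas_\al(x,y)}W_j(\al xyz)\ \ge\sum_{z\in\Act_\al(x,y)}W_j(\al xyz)\quad\text{for }x\ne y,\ \ j\ge\ell+3.\tag{PAMon}\label{eq:PA}\\
\om(\al x)\,\om(\al y)=\om(\al)\,\om(\al xy)\quad\text{whenever }\al xy\in\cL.\tag{LogMod}\label{eq:LM}\\
\Des_\al(x)=\emp\quad\text{whenever the class of $x$ has at least two elements.}\tag{FewDes}\label{eq:FD}\\
\om(\al x)^2\ \ge\sum_{z\in\Des_\al(x)}\om(\al)\,\om(\al xz).\tag{SynMon}\label{eq:Syn}\\
\de_\ell\sum_{\cC\in\Par(\al)}\frac1{1-b_\al(\cC)}\ \le\ 1.\tag{ScaleMon}\label{eq:Sc}
\end{gather}
By convention, \eqref{eq:Sc} is automatic if $\de_\ell\le0$. If $\de_\ell>0$, it includes the requirement that all $b_\al(\cC)<1$.

\subsection{Admissible weight functions}

\begin{definition}\label{d:adm}
Let $1\le k<\rk(\Gf)$. The function $q:\cL\to\rr_{>0}$ is \emph{$k$-admissible} if, for some scale sequence, every $\al\in\cL$ with $|\al|<k$ has these six properties.
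\end{definition}

\begin{thm}[{Equality for interval greedoids, second main theorem of \cite[Thm~3.3]{CP24}}]\label{t:equality}
In the setting of Theorem~\ref{t:main}, fix a scale sequence as in Definition~\ref{d:adm}. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\rL_q(k)^2=\rL_q(k-1)\cdot\rL_q(k+1)$.
\item[\rm(b)] For some $s>0$, every $\al\in\cL_{k-1}$ satisfies
\begin{equation}\tag{Geom}\label{eq:geom}
W_{k+1}(\al)\ =\ s\,W_k(\al)\ =\ s^2\,W_{k-1}(\al).
\end{equation}
\item[\rm(c)] For some $s>0$, every $\al\in\cL_{k-1}$ and $\cC\in\Par(\al)$ satisfy
\[
\sum_{x\in\Cont(\al)}\frac{q(\al x)}{q(\al)}=s\qquad\text{and}\qquad
\bigl(1-b_\al(\cC)\bigr)\sum_{x\in\cC}\frac{q(\al x)}{q(\al)}=s\,\de_{k-1}.
\]
\end{enumerate}
\end{thm}

\section{Combinatorial preliminaries}\label{s:prelim}

In this section and the next, $\Gf$ is an interval greedoid, $1\le k<\rk(\Gf)$, and $q$ is a positive weight function. We assume only that \eqref{eq:CI}, \eqref{eq:PA} and \eqref{eq:FD} hold for all feasible words of length less than~$k$. Throughout, $\al$ denotes such a word.

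\subsection{Parallel classes}

\begin{lemma}\label{l:conn}
Being parallel is an equivalence relation on $\Cont(\al)$. The graph on $\Cont(\al)$ whose edges are the non-parallel pairs is connected.
\end{lemma}

\begin{proof}
The relation is reflexive because letters do not repeat. Let $x,y,z\in\Cont(\al)$ and $\al xz\in\cL$. The exchange property for $\al xz$ and $\al y$ gives $\al yx\in\cL$ or $\al yz\in\cL$. The case $y=z$ proves symmetry, and the general case then proves transitivity.

The graph is therefore complete multipartite, so it is connected if there are at least two classes. Suppose there is only one, and let $x$ belong to it. Since $|\al x|<\rk(\Gf)$, the word $\al x$ has a continuation, which must be a descendant of~$x$. By \eqref{eq:FD}, the graph is a single vertex.
\end{proof}

\subsection{Laplacians}
We write $\langle\cdot,\cdot\rangle$ for the standard inner product of real functions on $\Cont(\al)$, and $\one$ for the constant function~$1$. For $|\al|+2\le j\le k+1$, define the Laplacian at $\al$ by
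\[
\Delta_jg(x)\ :=\ \sum_{y\in\Cont(\al)}W_j(\al xy)\,\bigl(g(x)-g(y)\bigr).
\]

\begin{lemma}\label{l:lap}
The operator $\Delta_j$ is symmetric. We have $\langle u,\Delta_ju\rangle\ge0$, with equality only for constant~$u$. Every function on $\Cont(\al)$ with sum zero lies in the image of~$\Delta_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:CI} we have $W_j(\al xy)=W_j(\al yx)$, so
\[
\langle f,\Delta_jg\rangle\ =\ \sum_{\{x,y\}\subseteq\Cont(\al)}W_j(\al xy)\,\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr).
\]
The coefficients are positive exactly on the edges of the connected graph in Lemma~\ref{l:conn}. This gives the first two claims. Hence the kernel consists of the constants, and the image is its orthogonal complement.
\end{proof}

For a function $g$ on $\Cont(\al)$ and $x\in\Cont(\al)$, define a function $g^x$ on $\Cont(\al x)$ by
\[
g^x(y)\ :=\ \begin{cases}g(y)&\text{if }\ y\in\Cont(\al),\\ g(x)&\text{if }\ y\in\Des_\al(x).\end{cases}
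\]
Since $g^x(y)-g(x)$ vanishes on descendants, for $|\al|+2\le j\le k+1$ we get
\begin{equation}\label{eq:sum}
\sum_{y\in\Cont(\al x)}W_j(\al xy)\,g^x(y)\ =\ W_j(\al x)\,g(x)-\Delta_jg(x).
\end{equation}

\section{The local-global principle}\label{s:LG}

\subsection{Statement}
From now on, unmarked sums run over the letters which make $\al x$, $\al xy$ or $\al xyz$ feasible. For functions $f,g$ on $\Cont(\al)$, let
\[
B_\al(f):=\sum_xW_k(\al x)\,f(x),\qquad
Q_\al(f,g):=\sum_{x,y}W_{k+1}(\al xy)\,f(x)\,g^x(y),
\]
and write $Q_\al(f):=Q_\al(f,f)$. Note that $B_\al(\one)=W_k(\al)$ and $Q_\al(\one)=W_{k+1}(\al)$. The statement we prove by induction is
\begin{equation}\tag{Quad}\label{eq:quad}
Q_\al(f)\ \le\ \frac{B_\al(f)^2}{W_{k-1}(\al)}\qquad\text{for all }\ f:\Cont(\al)\to\rr.
\end{equation}
For $\al=\emp$ and $f=\one$, this is the log-concave inequality~\eqref{eq:LC}.

\begin{thm}[Local-global principle]\label{t:LG}
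Under the assumptions of Section~\ref{s:prelim}, suppose \eqref{eq:quad} holds for all $\al\in\cL_{k-1}$. Then it holds for all $\al\in\cL$ with $|\al|\le k-1$.
\end{thm}

\subsection{Pullback inequality}
By~\eqref{eq:sum}, we have
\begin{equation}\label{eq:Qlap}
Q_\al(f,g)\ =\ \sum_xW_{k+1}(\al x)\,f(x)\,g(x)-\langle f,\Delta_{k+1}g\rangle.
\end{equation}
In particular, the bilinear form $Q_\al$ is symmetric. If $|\al|\le k-2$, then $Q_{\al x}(h,\one)=\sum_yW_{k+1}(\al xy)\,h(y)$, and therefore
\begin{equation}\label{eq:inh}
Q_\al(f,g)\ =\ \sum_xf(x)\,Q_{\al x}(g^x,\one).
\end{equation}

\begin{lemma}\label{l:pull}
If $|\al|\le k-2$, then $\ \sum_xQ_{\al x}(g^x)\ge Q_\al(g)\ $ for every $g:\Cont(\al)\to\rr$.
\end{lemma}

\begin{proof}
Write $g^{xy}:=(g^x)^y$. By~\eqref{eq:inh} and the symmetry of $Q_{\al x}$, the difference of the two sides is
\[
\sum_xQ_{\al x}\bigl(g^x-g(x)\one,\ g^x\bigr)\ =\ \sum_{x,y,z}W_{k+1}(\al xyz)\,\bigl(g^x(y)-g(x)\bigr)\,g^{xy}(z).
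\]
Only terms with $y\in\Cont(\al)$ contribute. For these, \eqref{eq:CI} shows that $\al yxz$ is feasible and has the same value of~$W_{k+1}$. Pairing $(x,y,z)$ with $(y,x,z)$, we obtain
\begin{equation}\label{eq:paired}
\sum_{\{x,y\}\subseteq\Cont(\al)}\bigl(g(y)-g(x)\bigr)\sum_zW_{k+1}(\al xyz)\,\bigl(g^{xy}(z)-g^{yx}(z)\bigr).
\end{equation}
If $\al z\in\cL$, then $\al xz,\al yz\in\cL$ by the interval property. So the following table is exhaustive:
\[
\begin{array}{l|cc}
\text{feasible among }\ \al z,\ \al xz,\ \al yz\ &\ g^{xy}(z)&g^{yx}(z)\\ \hline
\text{all three}&g(z)&g(z)\\
\al xz\ \text{ only}&g(x)&g(x)\\
\al yz\ \text{ only}&g(y)&g(y)\\
\text{none \ ($z$ is passive)}&g(y)&g(x)\\
\al xz\text{ and }\al yz\text{ only \ ($z$ is active)}&g(x)&g(y)
\end{array}
\]
The term of $\{x,y\}$ in~\eqref{eq:paired} thus equals
\[
\bigl(g(y)-g(x)\bigr)^2\,\Bigl(\sum_{z\in\Pas_\al(x,y)}W_{k+1}(\al xyz)\ -\sum_{z\in\Act_\al(x,y)}W_{k+1}(\al xyz)\Bigr),
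\]
and \eqref{eq:PA} says that this is nonnegative.
\end{proof}

\subsection{Equalizing the ratios}

\begin{lemma}\label{l:split}
Let $|\al|\le k-2$, let $f:\Cont(\al)\to\rr$, and put $s:=B_\al(f)/W_{k-1}(\al)$. There is $u:\Cont(\al)\to\rr$ such that the functions $f_x:=(f+u)^x-u(x)\one$ on $\Cont(\al x)$ satisfy
\begin{align}
B_{\al x}(f_x)\ &=\ s\,W_{k-1}(\al x)\qquad\text{for all }x\in\Cont(\al),\label{eq:split1}\\
\sum_xQ_{\al x}(f_x)\ &\ge\ Q_\al(f)+\langle u,\Delta_{k+1}u\rangle.\label{eq:split2}
\end{align}
\end{lemma}

\begin{proof}
Consider the equation
\[
\Delta_kg(x)\ =\ W_k(\al x)\,f(x)-s\,W_{k-1}(\al x),\qquad x\in\Cont(\al).
\]
Its right side has sum $B_\al(f)-s\,W_{k-1}(\al)=0$, so it has a solution $g$ by Lemma~\ref{l:lap}. Put $u:=g-f$. By~\eqref{eq:sum},
\[
B_{\al x}(f_x)\ =\ W_k(\al x)\,g(x)-\Delta_kg(x)-W_k(\al x)\,u(x)\ =\ s\,W_{k-1}(\al x),
\]
which is~\eqref{eq:split1}. For~\eqref{eq:split2}, expand the square, and apply Lemma~\ref{l:pull}, \eqref{eq:inh} and~\eqref{eq:Qlap} to the three sums, in this order:
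\begin{align*}
\sum_xQ_{\al x}(f_x)\ &=\ \sum_xQ_{\al x}(g^x)\ -\ 2\sum_xu(x)\,Q_{\al x}(g^x,\one)\ +\ \sum_xW_{k+1}(\al x)\,u(x)^2\\
&\ge\ Q_\al(g)\ -\ 2\,Q_\al(u,g)\ +\ Q_\al(u)+\langle u,\Delta_{k+1}u\rangle\\
&=\ Q_\al(f)+\langle u,\Delta_{k+1}u\rangle.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{t:LG}}
We use downward induction on~$|\al|$. Let $|\al|\le k-2$, and suppose \eqref{eq:quad} holds for all feasible words~$\al x$. Given $f$, take $s$, $u$ and $f_x$ from Lemma~\ref{l:split}. By~\eqref{eq:split1}, the inductive assumption reads $Q_{\al x}(f_x)\le s^2\,W_{k-1}(\al x)$. Hence
\begin{equation}\label{eq:chain}
Q_\al(f)+\langle u,\Delta_{k+1}u\rangle\ \le\ \sum_xQ_{\al x}(f_x)\ \le\ \sum_xs^2\,W_{k-1}(\al x)\ =\ \frac{B_\al(f)^2}{W_{k-1}(\al)}\,.
\end{equation}
Since $\langle u,\Delta_{k+1}u\rangle\ge0$, this proves \eqref{eq:quad} for~$\al$.\qed

\section{Proof of the log-concave inequality for interval greedoids}\label{s:proof}

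Let $q$ be $k$-admissible. By Theorem~\ref{t:LG}, the first part of the following lemma implies Theorem~\ref{t:main}.

\begin{lemma}\label{l:base}
Every $\al\in\cL_{k-1}$ satisfies \eqref{eq:quad}. For $f=\one$, equality holds if and only if
\begin{equation}\label{eq:base-eq}
\bigl(1-b_\al(\cC)\bigr)\sum_{x\in\cC}q(\al x)\ =\ \de_{k-1}\,W_k(\al)\qquad\text{for all }\ \cC\in\Par(\al).
\end{equation}
\end{lemma}

\begin{proof}
Here $W_{k-1}(\al)=q(\al)$, \ $W_k(\al x)=q(\al x)$ and $W_{k+1}(\al xy)=q(\al xy)$. Abbreviate
\[
\de:=\de_{k-1},\qquad\la_\cC:=1-b_\al(\cC),\qquad F_\cC:=\sum_{x\in\cC}q(\al x)f(x),\qquad B:=B_\al(f)=\sum_\cC F_\cC.
\]
We have $\de<1$, and $\la_\cC\ge0$ by \eqref{eq:Syn}. For non-parallel $x,y\in\Cont(\al)$, property \eqref{eq:LM} reads $(1-\de)\,q(\al)\,q(\al xy)=q(\al x)\,q(\al y)$. By \eqref{eq:FD}, descendants occur only for classes $\cC=\{x\}$, and for these
\[
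(1-\de)\,q(\al)\sum_{y\in\Des_\al(x)}q(\al xy)\ =\ b_\al(\cC)\,q(\al x)^2.
\]
Therefore,
\[
(1-\de)\,q(\al)\,Q_\al(f)\ =\ \sum_{\cC\ne\cC'}F_\cC F_{\cC'}+\sum_\cC b_\al(\cC)\,F_\cC^2\ =\ B^2-\sum_\cC\la_\cC F_\cC^2\,.
\]
So \eqref{eq:quad} is equivalent to the following inequality, with the same equality cases:
\begin{equation}\label{eq:CS}
\de B^2\ \le\ \sum_\cC\la_\cC F_\cC^2\,.
\end{equation}
This is clear for $\de\le0$. For $\de>0$ all $\la_\cC$ are positive, and the Cauchy--Schwarz inequality and \eqref{eq:Sc} give
\[
\de B^2\ \le\ \de\,\Bigl(\sum_\cC\frac1{\la_\cC}\Bigr)\Bigl(\sum_\cC\la_\cC F_\cC^2\Bigr)\ \le\ \sum_\cC\la_\cC F_\cC^2\,.
\]

Now let $f=\one$. Then all $F_\cC>0$, and \eqref{eq:base-eq} says that $\la_\cC F_\cC=\de B$ for all~$\cC$. Multiplying this by $F_\cC$ and summing gives equality in~\eqref{eq:CS}. Conversely, suppose \eqref{eq:CS} is an equality. If $\de\le0$, both sides vanish, so $\de=0$ and all $\la_\cC=0$. If $\de>0$, equality in Cauchy--Schwarz shows that $\la_\cC F_\cC=\mu$ does not depend on~$\cC$, and then $\de B^2=\mu B$. In both cases, $\la_\cC F_\cC=\de B$.
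\end{proof}

\section{Proof of equality conditions for interval greedoids}\label{s:proof-eq}

We now prove Theorem~\ref{t:equality}. Summing \eqref{eq:geom} over $\al\in\cL_{k-1}$ gives (b)~$\Rightarrow$~(a).

\subsection{Proof of (a) $\Rightarrow$ (b)}
By~(a), the empty word satisfies \eqref{eq:geom} with $s:=\rL_q(k)/\rL_q(k-1)$. It suffices to show that \eqref{eq:geom} passes from a feasible word $\al$ with $|\al|\le k-2$ to every feasible~$\al x$.

Take $f=\one$ in~\eqref{eq:chain}. The number $s$ there is $W_k(\al)/W_{k-1}(\al)$, so it agrees with ours, and the right end of~\eqref{eq:chain} equals $W_{k+1}(\al)=Q_\al(\one)$. This forces $\langle u,\Delta_{k+1}u\rangle=0$, and $Q_{\al x}(f_x)=s^2\,W_{k-1}(\al x)$ for each~$x$. By Lemma~\ref{l:lap} the function $u$ is constant, so $f_x=\one$. Thus $W_{k+1}(\al x)=s^2\,W_{k-1}(\al x)$, while \eqref{eq:split1} gives $W_k(\al x)=s\,W_{k-1}(\al x)$.\qed

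\subsection{Proof of (b) $\Leftrightarrow$ (c)}
Let $\al\in\cL_{k-1}$. Condition \eqref{eq:geom} says that $W_k(\al)=s\,q(\al)$, and that \eqref{eq:quad} is an equality for $f=\one$. The former is the first equation in~(c). Given the former, Lemma~\ref{l:base} turns the latter into the second equation in~(c).\qed

\section{Proof of the matroid inequality}\label{s:matroid}

\subsection{Proof of Theorem~\ref{t:matroid}}
We recall the reduction from \cite[\S10.1]{CP24}. The orderings of independent sets form an interval greedoid with no descendants, and with no passive or active letters. Let $p:=p(k-1)$, so $p\ge2$ since $k<\rk(\Mf)$. Put $c_{k+1}:=p/(p-1)$, let all other $c_\ell:=1$, and let $q(\al):=c_{|\al|}\prod_{x\in\al}\om(x)$.

The first five properties are immediate. Property \eqref{eq:Sc} holds because $b_\al=0$, \ $\de_{k-1}=1/p$, and $\de_\ell=0$ for $\ell<k-1$. It remains to substitute $\rL_q(j)=c_j\,j!\,\rI_\om(j)$ into~\eqref{eq:LC}.\qed

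\subsection{Example}
Let $\Mf$ be the graphical matroid of a path with edges $a,b,c$, with an extra edge $a'$ parallel to~$a$. Take $\om=1$ and $k=2$. Then $p=2$, and $\rL_q(1),\rL_q(2),\rL_q(3)$ are $4,10,24$. We want the bound $\rL_q(3)\le10^2/4=25$.

For $x=a,a',b,c$, the numbers $W_2(x)$ are $2,2,3,3$. The naive induction of \S\ref{ss:ideas} gives only $\rL_q(3)\le4+4+9+9=26$. Lemma~\ref{l:split} with $f=\one$ gives $s=\frac52$ and $u=(0,0,\frac14,\frac14)$. Then $f_a=(\frac54,\frac54)$ on $(b,c)$, and $f_b=(\frac34,\frac34,1)$ on $(a,a',c)$, both with sum~$\frac52$. The chain~\eqref{eq:chain} becomes
\[
24+\tfrac12\ =\ \tfrac{25}4+\tfrac{25}4+6+6\ \le\ 4\cdot\tfrac{25}4\ =\ 25.
\]

\section{Proof of log-concavity for linear extensions}\label{s:Sta}

\subsection{Poset antimatroids}
For a finite poset $R$, let $e(R)$ be the number of linear extensions, with $e(\emp)=1$. Write $R-\al$ for the subposet of elements which do not occur in~$\al$.

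The prefixes of linear extensions of $R$ form an interval greedoid of rank~$|R|$, called the \emph{poset antimatroid}, in which $\Cont(\al)=\min(R-\al)$. Distinct continuations $x,y$ are never parallel, which gives \eqref{eq:FD}. If $\al xw$ and $\al yw$ are both feasible, then all elements below $w$ lie in~$\al$. So there are no active letters, which gives \eqref{eq:PA}. Finally, \eqref{eq:CI} holds whenever the weight of a feasible word depends only on its set of letters. Thus Theorem~\ref{t:LG} applies to all such positive weights.

\begin{lemma}\label{l:LE}
For every finite poset $R$ and every $g:\min(R)\to\rr$, we have:
\[
\sum_{x\in\min(R)}\ \sum_{y\in\min(R-x)}\frac{e(R-x-y)}{e(R)}\,g(x)\,g^x(y)\ \le\ \Bigl(\sum_{x\in\min(R)}\frac{e(R-x)}{e(R)}\,g(x)\Bigr)^2.
\]
\end{lemma}

\begin{proof}
For $|R|\le1$ the left side is zero. For $|R|=2$, the claim is $g(x)^2\le g(x)^2$ for a chain, and $g(x)g(y)\le\frac14(g(x)+g(y))^2$ for an antichain. For larger $R$, take $q(\al):=e(R-\al)$ and $k:=|R|-1$. Then $W_j(\al)=e(R-\al)$ for $|\al|\le j\le|R|$, so \eqref{eq:quad} at $\al$ is the claim for the poset $R-\al$. This poset has two elements when $\al\in\cL_{k-1}$, and Theorem~\ref{t:LG} finishes the proof.
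\end{proof}

\subsection{Proof of Theorem~\ref{t:Sta}}
Let $D:=\{x:x\prec z\}$, and let $\cL$ be the poset antimatroid of the lower ideal $\{x:x\not\succeq z\}$. We may assume that $\rN_\om(k+1)>0$, so its rank is at least~$k$. The linear extensions of $P$ are the words $\al z\be$, where $\al\in\cL$ contains $D$, and $\be$ is a linear extension of $P-z-\al$.

We enforce the condition that $\al$ contains $D$ by making the elements of $D$ heavy. For $x\in D$, let $\om_t(x):=t^{h(x)}$, where $h(x)\ge1$ is the number of elements of $P$ above~$x$. For $x\notin D$, let $\om_t(x):=\om(x)$. Extend $\om$ and $\om_t$ multiplicatively to words and sets, and put
\[
q(\al)\ :=\ \om_t(\al)\;e(P-z-D-\al).
\]
Then $\rL_q(j)/\om_t(D)\to\rN_\om(j+1)/\om(D)$ as $t\to\infty$. We apply Theorem~\ref{t:LG} with $k-1$ in place of~$k$. It thus suffices to check \eqref{eq:quad} for $\al\in\cL_{k-2}$, when $t$ is so large that
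\begin{equation}\label{eq:heavy}
\sum_{y\succ x}\om_t(y)\ \le\ \om_t(x)\qquad\text{for all }\ x\in D.
\end{equation}

Put $R:=P-z-D-\al$ and $g(x):=\om_t(x)f(x)$. Deleting an element of $D$ leaves $R$ unchanged. Hence $B_\al(f)/q(\al)=S+T$, where
\[
S:=\sum_{x\in\Cont(\al)\cap D}g(x),\qquad T:=\sum_{x\in\Cont(\al)\setminus D}\frac{e(R-x)}{e(R)}\,g(x),
\]
and
\[
\frac{Q_\al(f)}{q(\al)}\ =\sum_{\substack{x,y\in\Cont(\al)\\ x\ne y}}\frac{e(R-x-y)}{e(R)}\,g(x)g(y)\ +\sum_{x\in\Cont(\al)}g(x)^2\sum_{y\in\Des_\al(x)}\frac{e(R-x-y)}{e(R)}\,\frac{\om_t(y)}{\om_t(x)}\,.
\]
The pairs with exactly one element in $D$ contribute $2ST$. For $x\in D$, the coefficient of $g(x)^2$ is at most~$1$, by~\eqref{eq:heavy} and $e(R-y)\le e(R)$. So these squares and the pairs inside $D$ contribute at most~$S^2$.

For $x\in\Cont(\al)\setminus D$, we have $x\in\min(R)$ and $\Des_\al(x)\subseteq\min(R-x)\setminus\min(R)$. Each descendant $y$ of $x$ has $\om_t(y)\le\om_t(x)$, since $\om$ is order-reversing. Restrict $g$ to $\Cont(\al)\setminus D$, and extend it by zero to $\min(R)$. Lemma~\ref{l:LE} then bounds the remaining terms by~$T^2$. In total, $Q_\al(f)/q(\al)\le(S+T)^2$, which is \eqref{eq:quad}.\qed

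\section{Historical remarks}\label{s:hist}

\subsection{}
Mason stated his conjectures in~\cite{Mas}. Adiprasito, Huh and Katz~\cite{AHK} proved the weakest one by Hodge theory. The strongest was proved by Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV}, and by Br\"and\'en and Huh~\cite{BH}, using completely log-concave and Lorentzian polynomials. See~\cite{CP22} for a streamlined atlas proof in the matroid case, and~\cite{KLS} for background on greedoids.

\subsection{}
The closest earlier work is~\cite{CP24}, and we owe it more than the statements. The objects $Q_\al$, $B_\al$ and $W_{k-1}(\al)$ are the blocks of the matrix $\mathbf A(\al,k-|\al|)$ in \cite[\S8.1]{CP24}, and \eqref{eq:quad} expresses the hyperbolicity of that matrix through a Schur complement. The map $g\mapsto g^x$ is their $\mathbf T^{\langle x\rangle}$. Identity~\eqref{eq:inh} and Lemma~\ref{l:pull} are instances of their inheritance and pullback properties, cf.\ \cite[Thm~6.1, \S8.2]{CP24}. The first half of Lemma~\ref{l:conn} is \cite[Prop.~4.3]{CP24}, and Lemma~\ref{l:LE} also follows from the hyperbolicity proved in \cite[\S14]{CP24}.

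\subsection{}
The spectral step in the atlas comes from the proof of the Alexandrov--Fenchel inequality by Shenfeld and van Handel~\cite{SvH}, and is akin to Oppenheim's trickle-down theorem~\cite{Opp}. Chen and Liu~\cite{CL} recently simplified the trickle-down analysis of spectral gaps on simplicial complexes, by an integrated Bochner method. Lemma~\ref{l:split} can be viewed as a dual form of the spectral step: it constructs a witness for the given~$f$, where the spectral argument tests an eigenvector.

\subsection{}
Both ideas behind Lemma~\ref{l:split} have continuous ancestors. Cutting into pieces with equal ratios before applying induction is the device of Hadwiger and Ohmann~\cite{HO} for the Brunn--Minkowski inequality. Proving concavity by solving an auxiliary Poisson equation belongs to the $L^2$ method going back to H\"ormander~\cite{Hor}. See~\cite{BBN,Ngu} for related local forms of Pr\'ekopa's theorem, and~\cite{Wang} for an $L^2$ proof of the Alexandrov--Fenchel inequality.

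\subsection{}
For $\om=1$, Theorem~\ref{t:Sta} is due to Stanley~\cite{Sta}, who used mixed volumes. Further proofs of this case were given by Leake, Lindberg and Oveis Gharan~\cite{LLO} using Lorentzian polynomials on cones, and by Virtanen~\cite{Vir} using a coupling and Fishburn's inequality.

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
Our proof of the main theorems does not use all of Definition~\ref{d:adm}. Properties \eqref{eq:LM}, \eqref{eq:Syn} and \eqref{eq:Sc} enter only for words of length exactly $k-1$. Property \eqref{eq:PA} enters only for $j=k+1$.

\subsection{}
We have not treated morphisms of matroids, or the equality conditions for Theorem~\ref{t:Sta}. Chan and Pak prove these separately from their two main theorems. In both cases some weights vanish, and a limit such as the one in Section~\ref{s:Sta} loses track of equality. Is there a version of Lemma~\ref{l:split} for nonnegative weights which gives these equality conditions as quickly as in Section~\ref{s:proof-eq}?

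\end{document}
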